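\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbb G}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fP{\mathfrak{P}}
\newcommand{\ol}{\overline}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Mus}{Musta\c{t}\v{a}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Extended rings of stable map spaces via labelled curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

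\begin{abstract}
We give a short proof of the presentation, due to \Mus\ and \Mus, of the extended cohomology and Chow rings of the space of genus zero stable maps to $\PP^n$. The relations which do not depend on $n$ present the Chow ring of a stack of labelled curves with a line bundle. The others come from a single excision.
\end{abstract}
\maketitle

\section*{Introduction}

The space $\ol{M}_{0,0}(\PP^n,d)$ of genus zero stable maps is a smooth proper Deligne--Mumford stack. Its boundary has normal crossings, but the components of the boundary may cross themselves. \Mus\ and \Mus\ separate the branches by distributing $d$ labels over the components of the curve. This leads to an extended cohomology ring, whose $S_d$-invariant part is the ordinary one.

The main result of \cite{MM}, Theorem 3.3, is a complete presentation of this ring. The generators are two kappa classes, the boundary divisors, and the cotangent classes at the nodes. The proof given there, which is the only one known to us, rests on two other papers. In \cite{MM1} the ring of $\ol{M}_{0,1}(\PP^n,d)$ is computed along a sequence of weighted blow-ups. In \cite{MM3} a second sequence of blow-ups describes it as an algebra over the ring of $\ol{M}_{0,0}(\PP^n,d)$. The presentation is extracted by comparing the two answers.

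Here we prove the theorem directly, for all $n$ and $d$, in cohomology and in the Chow ring (Theorem \ref{main}; some misprints in the original relations are corrected in Remark \ref{misprints}). Labelled stable maps form an open part of a vector bundle over a stack $\fP$ which does not depend on $n$. The strata of $\fP$ are products of spaces $M_{0,k}$ and classifying stacks, and one induction over them computes its ring (Theorem \ref{universal}). Removing the sections with a base point then gives the remaining relations. No intermediate moduli spaces or blow-ups are needed, and from the papers above we take only the definitions. The argument also covers marked points (Theorem \ref{pointed}). The statements of \cite{MM} on other targets, where completeness is not asserted, are neither used nor discussed.

Several of the ideas have appeared before. The interpretation of extended Chow rings through a non-separated \'etale cover, which for stable maps parametrizes maps with marked components, is due to \Mus\ and \Mus\ \cite{MM4}. The use of weights to find all relations among boundary classes follows Petersen's treatment of stable curves \cite{Pe}. Bae and Schmitt \cite{BS} argue similarly for prestable curves, with higher Chow groups. Excision of base points was used for smooth domains by Pandharipande \cite{Pa} and by Cavalieri and Fulghesu \cite{CF}. Song \cite{So} applies weights to stable maps in genus one, remarks that one could also pass through the Picard stack, and announces work on genus zero. Our contribution is to carry out such a plan for labelled curves, where it yields exactly the presentation of \cite{MM}.

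\section{Definition of the extended rings}

We work over $\CC$ with rational coefficients, and $n,d\geq 1$. The Chow groups and Borel--Moore homology of a quotient stack are the equivariant ones, computed in each degree on a finite dimensional approximation \cite{EG}. For a Deligne--Mumford stack, separated or not, the rational Chow group is the group of cycles modulo rational equivalence (\cite{Kr}, Theorem 2.1.12).

\begin{notation}
A \emph{side} is a nonempty proper subset $h$ of $[d]=\{1,\dots,d\}$. Together with its complement it forms a \emph{split} $\{h,\bar h\}$. For a set $I$ of splits we write $h\in I$ if $\{h,\bar h\}\in I$. Two splits \emph{cross} if all four intersections of their sides are nonempty. Two distinct splits which do not cross have unique sides $h,h'$ with $h\cup h'=[d]$, and we say that these sides \emph{face} each other.

A set $I$ without crossings is called \emph{compatible}. Such sets correspond to trees $\tau_I$ whose vertices carry the labels $1,\dots,d$, with at least one label on each vertex of valence $\leq 2$. The splits are obtained by cutting the edges. A side $h\in I$ is \emph{at} the vertex $v$ if $v$ is the end of its edge lying towards the labels in $h$. Distinct sides at the same vertex face each other.
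\end{notation}

For compatible $I$, let $\ol{M}_I$ be the smooth proper stack of stable maps to $\PP^n$ with a contraction of the dual tree to $\tau_I$, the degree over each vertex being its number of labels. Let $M_I$ be the open part where the contraction is an isomorphism. For $I\subseteq J$ there is a finite unramified map $\phi^I_J:\ol{M}_J\to\ol{M}_I$, and $\ol{M}:=\ol{M}_\emptyset=\ol{M}_{0,0}(\PP^n,d)$. A permutation $\sigma\in S_d$ gives an isomorphism $\ol{M}_I\to\ol{M}_{\sigma(I)}$. Let $G_I\subseteq S_d$ be the subgroup preserving every side of $I$.

\begin{definition}[\cite{MM}, \cite{MM3}]
The extended cohomology ring $B^*(\ol{M})$ is the quotient of $\bigoplus_I H^*(\ol{M}_I)$ by the relations
\begin{equation}\label{sim}
\phi^I_{J*}\alpha\sim\sum_{\sigma\in G_I/G_J}\sigma_*\alpha .
\end{equation}
The product of classes on $\ol{M}_I$ and $\ol{M}_J$ is zero unless $I\cup J$ is compatible. In that case it is the product of their pullbacks to $\ol{M}_{I\cup J}$ with the top Chern class of the normal bundle of $\ol{M}_{I\cap J}\to\ol{M}$. The extended Chow ring is defined in the same way.
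\end{definition}

The extended tautological ring $T(\ol{M})$ of \cite{MM} is a subring of $B^*(\ol{M})$. It contains the generators found below, so the two rings coincide.

\begin{definition}
A \emph{labelled curve} is a nodal curve $C$ of genus zero with an assignment of each $i\in[d]$ to a component, such that every component without labels has at least three nodes. In a family, the labels are required to be given \'etale locally by sections in the smooth locus. Let $\fP$ be the stack of labelled curves with a line bundle $L$ whose degree on each component is its number of labels.
\end{definition}

We use two standard facts about families of genus zero nodal curves. A line bundle of degree zero on all components of a fiber is, near that fiber, a pullback from the base. A line bundle of nonnegative degree on all components is generated by its sections on each fiber, and has no $H^1$.

It follows that, locally on the base, each label $i$ determines a map $C\to\PP^1$ of degree one on its component and zero on the others, uniquely up to $PGL_2$. Moreover $L$ is locally the pullback of $\cO(1,\dots,1)$ from $(\PP^1)^d$. Hence
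$$\fP=[X/\Gamma],\qquad X=\ol{M}_{0,0}\big((\PP^1)^d,(1,\dots,1)\big),$$
where $\Gamma$ is the group of automorphisms of the pair $((\PP^1)^d,\cO(1,\dots,1))$ which preserve each factor. The target is homogeneous and these stable maps have no automorphisms, so $X$ is a smooth projective variety (\cite{FP}, Theorems 1 and 2).

Labels and line bundles extend to deformations of a curve, so the universal curve $\pi:\cC\to\fP$ is versal and $\cC$ is smooth. A split occurs at most once in a tree. Therefore the boundary of $\fP$ consists of smooth divisors $\fP_h=\fP_{\bar h}$, of class $D_h$, meeting transversally. We have $\pi^{-1}(\fP_h)=C_h+C_{\bar h}$, where $C_h$ carries the labels in $h$. Let $\psi_h\in A^1(\fP_h)$ be the cotangent class of $C_h$ at the node $p_h$. Then
\begin{equation}\label{normal}
p_h^*[C_{\bar h}]=-\psi_h,\qquad \psi_h+\psi_{\bar h}=-D_h\qquad\text{on }\fP_h .
\end{equation}

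Put $\fP_I=\bigcap_{h\in I}\fP_h$. This is empty unless $I$ is compatible, and then it is the closure of the stratum $U_I$ of curves with dual tree $\tau_I$. We have $U_\emptyset=B(GL_2/\mu_d)$. If $I\neq\emptyset$, then $L$ is determined by its fiber at a chosen node, and so
\begin{equation}\label{stratum}
U_I\cong B\GG_m\times\prod_{\val v=1}B(\GG_a\rtimes\GG_m)\times\prod_{\val v=2}B\GG_m\times\prod_{\val v\geq 3}M_{0,\val v}.
\end{equation}
Let $\Psi_I$ be the vector space spanned by symbols $\psi_h$, $h\in I$, subject to $\psi_h+\psi_{h'}=0$ for distinct sides at the same vertex. Each vertex of valence $\leq2$ contributes one dimension, and the others contribute nothing. With $\eta$ the class of $L$ at the chosen node, \eqref{stratum} gives
\begin{equation}\label{ringU}
A^*(U_I)=\QQ[\eta]\otimes\Sym\Psi_I,\qquad
H^*(U_I)=A^*(U_I)\otimes\bigotimes_{\val v\geq3}H^*(M_{0,\val v}).
\end{equation}

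Let $\cE$ be the vector bundle $(\pi_*L)^{\oplus(n+1)}$ over $\fP$, and let $\tM\subset\cE$ be the open substack of sections without a common zero. It parametrizes stable maps with a labelling. Labellings extend uniquely to deformations, so $\tM\to\ol{M}$ is \'etale, although in general not separated. The next lemma is a form of a result of \cite{MM4}.

\begin{lemma}\label{lift}
The extended Chow ring of $\ol{M}$ is isomorphic to $A^*(\tM)$.
\end{lemma}

\begin{proof}
Let $\tM_I\subseteq\tM$ be the preimage of $\fP_I$. The natural map $\varepsilon_I:\tM_I\to\ol{M}_I$ is \'etale, and is an isomorphism over $M_I$. Thus $\tM$ is stratified by the $M_I$. For a cycle $\alpha$ on $\ol{M}_I$, let $\Phi(\alpha)$ be $\varepsilon_I^*\alpha$, regarded as a cycle on $\tM$. Sorting labellings by the way they distribute the labels over the vertices of $\tau_J$, we get
$$\tM_I\times_{\ol{M}_I}\ol{M}_J=\bigsqcup_{\sigma\in G_I/G_J}\tM_{\sigma(J)} .$$
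So $\Phi$ respects \eqref{sim} at the level of cycles.

Every prime cycle on $\ol{M}_I$ is a multiple of $\phi^I_{J*}[V]$, for some $J$ and some integral $V\subseteq\ol{M}_J$ which meets $M_J$. Hence such pairs $(J,V)$ span the cycles modulo \eqref{sim}. For each pair, $\varepsilon_J^{-1}(V)$ is integral and birational to $V$, and every prime cycle of $\tM$ arises from exactly one pair. So $\Phi$ is bijective on cycles modulo \eqref{sim}. Rational equivalences correspond as well, since $V$ and $\varepsilon_J^{-1}(V)$ have the same rational functions and taking divisors commutes with \'etale pullback. Finally, $\Phi$ is multiplicative by the excess intersection formula for $\tM_I$ and $\tM_J$.
\end{proof}

For the spaces $\ol{M}_{0,m}(\PP^n,d)$ the following comparison is due to Oprea \cite{Op}. We use a decomposition of the diagonal, as in \cite{ES} and \cite{CL}.

\begin{lemma}\label{cycle}
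The cycle maps $A^*(\ol{M}_I)\to H^*(\ol{M}_I)$ are isomorphisms. Hence the extended Chow and cohomology rings agree.
\end{lemma}

\begin{proof}
Each $U_I$ is the product of an open subset of affine space and the classifying stack of a connected linear group $\Gamma_I$, and $M_I$ is open in a vector bundle over $U_I$. So $A^*(M_I\times M_J)$ is a quotient of $A^*(B\Gamma_I)\otimes A^*(B\Gamma_J)$. The complement of $M_I\times M_J$ in $\ol{M}_I\times\ol{M}_J$ is covered by finite images of smaller such products. By excision and induction, $A^*(\ol{M}_I\times\ol{M}_J)$ is spanned by exterior products.

Write the diagonal of $\ol{M}_I$ as $\sum_i\alpha_i\times\beta_i$. Then $\xi=\sum_i(\int\xi\alpha_i)\beta_i$ for every class $\xi$. In cohomology this shows that the cycle map is surjective, and in the Chow ring that it is injective.
\end{proof}

\section{Structure of the universal ring}

In this section we compute $A^*(\fP)$. We first derive the relations, and then show that there are no others.

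\begin{notation}
Let $H=c_1(L)$ and $\omega=c_1(\omega_\pi)$. We have the projection $\pi_h:C_h\to\fP_h$ and the inclusions $j_h:C_h\to\cC$ and $i_h:\fP_h\to\fP$. For $\beta\in A^*(\cC)$ put $k(\beta)=\pi_*\beta$ and $k_h(\beta)=\pi_{h*}j_h^*\beta$, so that $k(\beta)=k_h(\beta)+k_{\bar h}(\beta)$ on $\fP_h$. Set
$$\kappa=k(H^2),\qquad \rho=\frac{4}{d^3}k(H^3)-\frac{3}{d^4}k(H^2)^2,\qquad F_h=i_{h*}\psi_h .$$
Since $k(H)=d$, the class $\rho$ is unchanged when a pullback from the base is added to $H$. For facing sides $h,h'$ let
$$\Sigma_{hh'}=\sum_{\bar h\subsetneq g\subsetneq h'}D_g ,$$
the sum over the splits whose node would lie between $p_h$ and $p_{h'}$.
\end{notation}

The next two formulas are the counterparts of \cite{MM}, Proposition 2.1, and of a relation of Lee and Pandharipande \cite{LP}. Both come from one differential form.

\begin{proposition}\label{diagonal}
For every $\beta\in A^*(\cC)$,
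\begin{equation}\label{dec}
2\beta=-\omega\,\pi^*k(\beta)-\pi^*k(\omega\beta)+\sum_h j_{h*}\pi_h^*k_{\bar h}(\beta).
\end{equation}
For facing sides $h,h'$,
\begin{equation}\label{lin}
\psi_h+\psi_{h'}=\Sigma_{hh'}\qquad\text{on }\fP_h\cap\fP_{h'}.
\end{equation}
\end{proposition}

\begin{proof}
The form $dz\,dw/(z-w)^2$ on $\PP^1\times\PP^1$ is $PGL_2$-invariant. It therefore defines a rational section of $\omega_\pi\boxtimes\omega_\pi$ on $\cC\times_\fP\cC$. Near a general point of $\fP_h$ the family has the equation $zz'=t$, where $t$ is a local equation of $\fP_h$. With $ww'=t$ on the second factor, the form becomes $-t\,dz\,dw'/(zw'-t)^2$. So it has order one along $C_h\times C_{\bar h}$ and order zero along $C_h\times C_h$, the products being taken over $\fP_h$. Writing $\Delta$ for the diagonal, we get
\begin{equation}\label{form}
pr_1^*\omega+pr_2^*\omega=-2[\Delta]+\sum_g[C_g\times C_{\bar g}].
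\end{equation}
Intersecting with $pr_1^*\beta$ and applying $pr_{2*}$ gives \eqref{dec}.

Next pull back \eqref{form} along $(p_h,p_{h'})$. This map lands in the smooth locus and misses $\Delta$, and $\omega$ vanishes along a node. The image meets $C_g\times C_{\bar g}$ only if $\bar h\subseteq g\subseteq h'$. Near the image, this divisor is $pr_1^{-1}C_{\bar h}$ for $g=\bar h$, it is $pr_2^{-1}C_{\bar h'}$ for $g=h'$, and otherwise it is the preimage of $\fP_g$. By \eqref{normal} we obtain $0=-\psi_h-\psi_{h'}+\Sigma_{hh'}$.
\end{proof}

Fix a side $h$. On $\fP_h$ put $\eta=p_h^*H$, $z_h=-\psi_h$, and $z_g=D_g$ for sides $g\subsetneq h$. For $g\subseteq h$ put
$$s_g=\sum_{g\subsetneq g'\subseteq h}z_{g'},\qquad a_g=\eta-\sum_{g\subsetneq g'\subseteq h}|g'|\,z_{g'} .$$

\begin{lemma}\label{side}
For $l\geq1$,
\begin{equation}\label{kh}
k_h(H^l)=l|h|\eta^{l-1}-\sum_{g\subseteq h}\sum_{r=2}^{l}\binom lr(-|g|)^r a_g^{l-r}\sum_{i+j=r-2}z_g^{i+1}(-s_g)^j .
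\end{equation}
The same formula with $\eta$ replaced by $0$ computes $\pi_{h*}(H-\eta)^l$.
\end{lemma}

\begin{proof}
On $C_h$ let $y_h=z_h-[p_h]$, and $y_g=[C_g]$ for $g\subsetneq h$. Then
$$H=\eta-\sum_{g\subseteq h}|g|\,y_g,$$
because the two sides have the same degree on every component of a fiber and agree along $p_h$. We have $y_gy_{g'}=y_gz_{g'}$ for $g\subsetneq g'$, and $y_gy_{g'}=0$ if neither set contains the other. Grouping the monomials of $H^l$ by their smallest index gives
$$H^l=\eta^l+\sum_{g\subseteq h}\sum_{r=1}^l\binom lr a_g^{l-r}(-|g|\,y_g)^r .$$

It remains to push forward $y_g^r$. Since $y_h[p_h]=0$, we have $\pi_{h*}y_h^r=-z_h^{r-1}$. For $g\subsetneq h$ we have $\pi_{h*}y_g=0$. Also $y_g(z_g-y_g)$ is the class of the node $p_g$, along which $y_g=-\psi_{\bar g}=-s_g$ by \eqref{normal} and \eqref{lin}. Hence
$$\pi_{h*}y_g^{r+1}=z_g\,\pi_{h*}y_g^r-z_g(-s_g)^{r-1}\qquad(r\geq1).$$
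In both cases $\pi_{h*}y_g^r=-\sum_{i+j=r-2}z_g^{i+1}(-s_g)^j$ for $r\geq2$.
\end{proof}

\begin{notation}
Let $x_g=|g|/d$ and $\nu_g=x_g^2(6-4x_g)$. Define symmetric coefficients by
$$N_{gg'}=\begin{cases}x_g^2(6x_{g'}-2x_g-3x_{g'}^2)&\text{if }g\subseteq g',\\ -3x_g^2x_{g'}^2&\text{if }g\cap g'=\emptyset,\end{cases}$$
and $N_{gg'}=0$ if $g,g'$ are neither nested nor disjoint. Put
$$b_h=\sum_{g\subseteq\bar h}\nu_gD_g-\sum_{g\subsetneq h}\nu_gD_g,\qquad
c_h=-\rho+\sum_{g,g'}N_{gg'}D_gD_{g'} .$$
In $c_h$, the indices $g,g'$ run independently over the sides other than $h$ which are contained in $h$ or in $\bar h$.
\end{notation}

\begin{lemma}\label{relations}
The following relations hold in $A^*(\fP)$.
\begin{enumerate}
\item $D_hD_{h'}=D_hF_{h'}=F_hF_{h'}=0$ if the splits of $h$ and $h'$ cross;
\item $F_h+F_{\bar h}=-D_h^2$;
\item $F_hD_{h'}+F_{h'}D_h=\Sigma_{hh'}D_hD_{h'}$ if $h$ and $h'$ face each other;
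\item $F_h^2+b_hF_hD_h+c_hD_h^2=0$;
\item $F_hF_{h'}=(b_h+\Sigma_{hh'})F_hD_{h'}+c_hD_hD_{h'}$ if $h$ and $h'$ face each other.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the formulas of Lemma \ref{side} for $h$ and $\bar h$, letting $g,g'$ run over all sides contained in $h$ or in $\bar h$. On $\fP_h$ we find
\begin{align}
k((H-\eta)^2)&=\kappa-2d\eta=-\sum_g|g|^2z_g,\label{eta}\\
k((H-\eta)^3)&=\sum_g|g|^3z_g^2+\sum_{g\subsetneq g'}|g|^2(3|g'|-|g|)z_gz_{g'}.\notag
\end{align}
Computing $\rho$ from $H-\eta$, we get $\rho=\sum_{g,g'}N_{gg'}z_gz_{g'}$. Now substitute $z_h=-\psi_h$ and $z_{\bar h}=\psi_h+D_h$. Since $x_h+x_{\bar h}=1$, the number $2(N_{g\bar h}-N_{gh})$ equals $\nu_g$ for $g\subseteq\bar h$ and $-\nu_g$ for $g\subseteq h$. In particular, the coefficient of $\psi_h^2$ is $(\nu_h+\nu_{\bar h})/2=1$. Thus
\begin{equation}\label{quad}
\psi_h^2+b_h\psi_h+c_h=0\qquad\text{on }\fP_h .
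\end{equation}

Relation (1) holds because $\fP_h\cap\fP_{h'}=\emptyset$. Relations (2) and (3) are the pushforwards of \eqref{normal} and \eqref{lin}, and (4) is the pushforward of $D_h$ times \eqref{quad}. Relation (5) is the pushforward of $\psi_h\psi_{h'}=(b_h+\Sigma_{hh'})\psi_h+c_h$, which follows from \eqref{lin} and \eqref{quad}.
\end{proof}

\begin{remark}\label{misprints}
These are the relations of \cite{MM}, Lemma 3.1, where $D_h$ is written $D_{h\bar h}$, with the following corrections. In the arXiv text, $b_h$ and one of the sums in $c_h$ carry the opposite sign, and (5) is not homogeneous. Our signs agree with equation (2.1) of \cite{MM} restricted to a node; see also Example \ref{conics}. Moreover, (3) and (5) are stated there whenever $h\cap h'\neq\emptyset$. They should be read for facing sides, with the products of crossing splits set to zero as in (1).
\end{remark}

Let $R$ be the polynomial ring in variables $\kappa$, $\rho$, $D_h=D_{\bar h}$ and $F_h$, and let $\cJ$ be the ideal of the relations (1)--(5). For a set of splits $I$, let $D_I$ be the product of its divisors. Let $R_I\subseteq R$ be the ideal spanned by the monomials in which every split of $I$ occurs. Define an $R$-linear map
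$$r_I:R_I\to A^*(\fP_I)$$
by substituting $F_h=\psi_hD_h$ for $h\in I$, dividing by $D_I$, and evaluating. For $J\supseteq I$, the restriction of $r_I$ to $R_J$ is the pushforward of $r_J$.

Put $\cJ_I=\cJ\cap\ker r_I$. The proof of Lemma \ref{relations} shows that each of (2)--(5) lies in $\cJ_K$, where $K$ consists of the split of $h$, or the splits of $h$ and $h'$. Also $R_{I\setminus K}\cJ_K\subseteq\cJ_I$ for $K\subseteq I$.

\begin{lemma}\label{open}
For compatible $I$, the map $r_I$ induces an isomorphism
$$E_I:=R_I\Big/\Big(\cJ_I+\sum_{J\supsetneq I}R_J\Big)\longrightarrow A^*(U_I).$$
If $\tau_I$ has a vertex of valence $\geq3$, then $R\to A^*(U_I)$ is surjective.
\end{lemma}

\begin{proof}
We have $A^*(U_\emptyset)=H^*(U_\emptyset)=\QQ[c_1,c_2]$, where $c_1,c_2$ are the Chern classes of $GL_2$. The projective bundle formula gives $k(H^2)=d^2c_1$ and $k(H^3)=d^3(c_1^2-c_2)$. So $\kappa$ and $\rho$ are free generators, which settles the case $I=\emptyset$.

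Let $I\neq\emptyset$ and $\Lambda=\QQ[\kappa,\rho,D_g:g\in I]$. The variables of splits outside $I$ act on $E_I$ by zero. Denote by $[1]$, $[\psi_h]$ and $[\psi_h\psi_{h'}]$ the classes of the monomial $D_I$ with none, one or two of its factors $D$ replaced by $F$. Relations (2), (4) and (5) lower the degree in the $F$'s of any monomial in which that degree is at least two. So $E_I$ is generated over $\Lambda$ by $[1]$ and the $[\psi_h]$. By (2) and (3),
\begin{equation}\label{vertex}
[\psi_h]+[\psi_{\bar h}]=-D_h[1],\qquad [\psi_h]+[\psi_{h'}]=0
\end{equation}
for distinct sides $h,h'$ at the same vertex. As the tree is connected, $[1]$ and any single $[\psi_h]$ generate $E_I$.

On the other hand, $A^*(U_I)=\QQ[\kappa]\otimes\Sym\Psi_I$ by \eqref{ringU} and \eqref{eta}. Again by connectedness, $\Psi_I$ is spanned by any single $\psi_h$ and the elements $D_g=-\psi_g-\psi_{\bar g}$.

Suppose that $\tau_I$ is a chain. Then $\dim\Psi_I=|I|+1$, so $A^*(U_I)$ is the polynomial ring in $\kappa$, $\psi_h$ and the $D_g$. By \eqref{quad}, $\rho$ is a monic quadratic in $\psi_h$ with coefficients in $\QQ[D_g:g\in I]$. Hence $1,\psi_h$ is a basis of $A^*(U_I)$ over $\Lambda$, and the map is an isomorphism.

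Otherwise choose three sides $h,h',h''$ at one vertex. Then $[\psi_h]=0$ by \eqref{vertex}, and (5) gives
$$[\psi_h\psi_{h'}]=[\psi_h\psi_{h''}]=c_h[1].$$
The sum of the first two classes vanishes, by $F_h$ times relation (3) for $h',h''$. So $c_h[1]=0$, which eliminates $\rho$. Thus $E_I$ is generated by $[1]$ over $\QQ[\kappa,D_g:g\in I]$. This ring maps onto $A^*(U_I)$, since $\psi_h=0$ in $\Psi_I$. The kernel is generated by the linear forms in the $D_g$ which vanish in $\Psi_I$, and these annihilate $[1]$ by \eqref{vertex}.
\end{proof}

To assemble the strata we use two classical results. Here $H_*$ denotes Borel--Moore homology.
\begin{itemize}
\item[(a)] The long exact homology sequence of a closed subvariety and its complement is a sequence of mixed Hodge structures, so its maps are strict for the weight filtration. Cycle classes in $H_{2q}$ lie in $W_{-2q}$ (\cite{De}; see \cite{PS}).
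\item[(b)] The cohomology ring of a hyperplane complement is generated by the logarithmic derivatives of the equations \cite{Br}. Hence $H^i(M_{0,k})$ is pure of weight $2i$, and $H^1(M_{0,k})$ is spanned by the classes $\{t\}$ of $dt/(2\pi\sqrt{-1}\,t)$ for cross-ratios $t$.
\end{itemize}
Statement (a) applies to substacks of $\fP=[X/\Gamma]$ through their finite dimensional approximations.

\begin{theorem}\label{universal}
The map $R/\cJ\to A^*(\fP)$ is an isomorphism. Each $A^*(\fP_h)$ is generated by $1$ and $\psi_h$ as a module over $A^*(\fP)$.
\end{theorem}

\begin{proof}
For a closed union of strata $Y$, let $R_Y$ be the sum of the $R_I$ with $\fP_I\subseteq Y$, including those with $\fP_I$ empty. The maps $r_I$ combine to an $R$-linear map $r_Y:R_Y\to A_*(Y)$. The theorem follows from the cases $Y=\fP$ and $Y=\fP_h$ of the following statement.

\begin{claim}
The map $r_Y$ is surjective. If the class of $r_Y(f)$ in $H_*(Y)$ is zero, then $f\in\cJ$.
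\end{claim}

We use induction on the number of strata. The case $Y=\emptyset$ is relation (1). Otherwise let $U_I$ be a stratum which is open in $Y$, and put $Y'=Y\setminus U_I$. Then $R_Y=R_I+R_{Y'}$, and $R_J\subseteq R_{Y'}$ for $J\supsetneq I$. Surjectivity follows from Lemma \ref{open} and excision.

Let $f\in R_Y$ be homogeneous, with zero class in $H_{2q}(Y)$. Restrict to $U_I$, where $A^*(U_I)$ injects into cohomology. Lemma \ref{open} gives $f\in\cJ_I+R_{Y'}$. Since $r_Y(\cJ_I)=0$, we may assume that $f\in R_{Y'}$. By the exact sequence
$$H_{2q+1}(U_I)\xrightarrow{\ \partial\ }H_{2q}(Y')\longrightarrow H_{2q}(Y)$$
and (a), the class of $r_{Y'}(f)$ is $\partial\gamma$ for some $\gamma\in W_{-2q}H_{2q+1}(U_I)$. The Poincar\'e dual of $\gamma$ has odd degree, and its weight exceeds its degree by at most one. By \eqref{ringU} and (b), it is a sum $\sum_a u_a\{t_a\}$. Here each $t_a$ is a cross-ratio of four nodes at a vertex of $\tau_I$, and $u_a\in A^*(U_I)$. By the last statement of Lemma \ref{open}, we may take $u_a\in R$. The boundary of $\{t_a\}$ is its residue, the divisor of $t_a$ on $\fP_I$. Thus, up to an overall sign which we absorb in the $u_a$,
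$$\partial\gamma=\sum_a u_a\cap[\dv t_a].$$

Consider one such cross-ratio $t=\frac{(p_1-p_2)(p_3-p_4)}{(p_1-p_3)(p_2-p_4)}$, formed from the nodes of four sides $h_1,\dots,h_4$ at a vertex. Its divisor is the sum of the boundary divisors of $\fP_I$ which divide these nodes as $12|34$, minus the sum of those which divide them as $13|24$. A split occurs in $\Sigma_{h_ih_j}$ exactly when it separates $p_i$ from $p_j$. Therefore $[\dv t]=r_{Y'}(w)$, where
$$w=\tfrac12D_I\,(\Sigma_{h_1h_3}+\Sigma_{h_2h_4}-\Sigma_{h_1h_2}-\Sigma_{h_3h_4})\in R_{Y'} .$$
Moreover $w\in\cJ$: when (3) is applied to the four terms, the $F$'s cancel.

Let $w_a$ be the element so attached to $t_a$. Then $f-\sum_au_aw_a$ has zero class in $H_*(Y')$. It lies in $\cJ$ by induction, and hence so does $f$.
\end{proof}

\section{Maps to projective space}

It remains to pass from $\fP$ to $\tM$.

\begin{notation}
Let $V_l$ be the vector with the following entries in $A^*(\fP)=R/\cJ$:
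$$k(H^{l+1}),\qquad k(H^l),\qquad i_{h*}k_h(H^l),\qquad i_{h*}\big(\psi_hk_h(H^l)\big).$$
Here $h$ runs over all sides. One side of each split gives the same ideal, by \eqref{normal} and $k_h+k_{\bar h}=k$.
\end{notation}

These entries are explicit polynomials in the generators, independent of $n$. Indeed, \eqref{kh}, \eqref{eta} and \eqref{quad} put any product of the classes $\psi_h$, $k_h(H^l)$, $k_{\bar h}(H^l)$ in the form $u+v\psi_h$ with $u,v\in R$, and its pushforward is $uD_h+vF_h$. For the first two entries, take $\beta=H^a$ in \eqref{dec}, multiply by $H^l$ and push forward:
$$2k(H^{a+l})+k(H^a)k(\omega H^l)+k(\omega H^a)k(H^l)=\sum_hi_{h*}\big(k_{\bar h}(H^a)k_h(H^l)\big).$$
The case $a=1$ determines $k(\omega H)$, and then $k(\omega H^l)$ in terms of $k(H^{l+1})$ and $k(H^l)$. The case $a=2$ is then a recursion for $k(H^{l+2})$, as in \cite{MM}.

\begin{theorem}[\cite{MM}, Theorem 3.3]\label{main}
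The extended cohomology ring of $\ol{M}_{0,0}(\PP^n,d)$, which equals its extended Chow ring, is generated over $\QQ$ by $k(H^2)$, $k(H^3)$ and the classes $D_h$, $F_h$. Its ideal of relations is generated by (1)--(5) of Lemma \ref{relations} and the entries of $V_{n+1}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lift} and \ref{cycle}, both rings are $A^*(\tM)$, and the named classes are the pullbacks of those on $\fP$. Let $Z$ be the kernel of the surjection $\pi^*\cE\to L^{\oplus(n+1)}$. It is a vector subbundle over $\cC$, so the image of $A_*(Z)$ in $A^*(\pi^*\cE)=A^*(\cC)$ is $H^{n+1}A^*(\cC)$. The projection $Z\to\cE\setminus\tM$ is proper, representable and surjective, and hence is surjective on rational Chow groups. Excision gives
\begin{equation}\label{excision}
A^*(\tM)=A^*(\fP)\big/\,\pi_*\big(H^{n+1}A^*(\cC)\big).
\end{equation}

By \eqref{dec} and the second part of Theorem \ref{universal}, the $A^*(\fP)$-module $A^*(\cC)$ is generated by $1$, $\omega$, $[C_h]$ and $j_{h*}\pi_h^*\psi_h$. By \eqref{dec} for $\beta=H$, we may replace $\omega$ by $H$. Multiplying these generators by $H^{n+1}$ and pushing forward gives exactly the entries of $V_{n+1}$. The first part of Theorem \ref{universal} completes the proof.
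\end{proof}

The entries of $V_{n+1}$ have codimension at least $n$. So an identity among the generators which holds for all $n$ already holds in $R/\cJ$. In particular, the presentation does not depend on which universal formulas are used to expand $V_l$.

With marked points the classes $F_h$ are not needed, and the proof is shorter. Presentations in this case were first obtained in \cite{MM1} and \cite{MM2}. Let $m\geq1$, and index a split by its side $h$ not containing $p_1$. This is a nonempty proper subset of $[d]\sqcup\{p_2,\dots,p_m\}$ other than a single marked point. By convention, $D_g=1$ when $g$ is a single marked point.

\begin{theorem}\label{pointed}
For $m\geq1$, the extended cohomology and Chow rings of $\ol{M}_{0,m}(\PP^n,d)$ are generated by $\eta=ev_1^*H$, $\psi=\psi_1$ and the $D_h$. The following relations are complete.
\begin{itemize}
\item[(i)] $D_hD_{h'}=0$ unless $h,h'$ are nested or disjoint;
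\item[(ii)] $D_gD_{g'}\big(\psi-\sum_{h\supseteq g\cup g'}D_h\big)=0$ for disjoint $g,g'$, single marked points being allowed;
\item[(iii)] $\eta^{n+1}=0$, $k(H^{n+1})=0$ and $i_{h*}k_h(H^{n+1})=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Add the marked points to $X$ and $\fP$, and count them in the valences. Then \eqref{stratum} and \eqref{ringU} hold for all compatible $I$, with $L$ restricted to $p_1$ and with symbols in $\Psi_I$ for the marked points too. The proofs of Lemmas \ref{lift} and \ref{cycle}, of \eqref{dec} and of \eqref{excision} are unchanged. Pulling back \eqref{form} gives \eqref{lin} for any two special points, whether nodes or marked. For $p_1$ and $p_h$ this yields $\psi_h=\psi-\sum_{g\supseteq h}D_g$. For the three pairs among $p_1,p_g,p_{g'}$ it yields the relation whose pushforward is (ii).

Now let $R=\QQ[\eta,\psi,D_h]$, and let $\cJ$ be generated by (i) and (ii). The module $E_I$ is generated by $[1]$ over $\QQ[\eta,\psi,D_h:h\in I]$. As coordinates in this ring we may take $\eta$, $\psi$ and the forms $\psi-\sum_{g\in I,\,g\supseteq h}D_g$ for $h\in I$. Apart from $\eta$, there is one coordinate for each vertex, namely its cotangent class towards $p_1$. At a vertex of valence $\geq3$, this coordinate annihilates $[1]$, by (ii) for two other special points of the vertex. The remaining coordinates generate $A^*(U_I)$ freely, so Lemma \ref{open} holds.

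On each component, place the special point towards $p_1$ at infinity. Then $H^1(U_I)$ is spanned by the classes of the ratios $(p_g-p_{g'})/(p_g-p_{g''})$. The divisor of such a ratio is represented by
$$D_I\Big(\sum_{h\supseteq g\cup g'}D_h-\sum_{h\supseteq g\cup g''}D_h\Big),$$
in which the terms with $h\in I$ cancel, and which lies in $\cJ$ by (ii). The induction of Theorem \ref{universal} therefore gives $A^*(\fP)=R/\cJ$, and shows that $A^*(\fP)\to A^*(\fP_h)$ is surjective.

Finally, \eqref{dec} and its case $\beta=[p_1]$ show that $1$, $[p_1]$ and the $[C_h]$ generate the module $A^*(\cC)$. So \eqref{excision} gives (iii).
\end{proof}

\begin{example}\label{conics}
Let $d=2$ and $m=0$. There is one split; put $D=D_h$ and $F=F_h$ for $h=\{1\}$. Formulas \eqref{kh} and \eqref{eta} become
$$k_h(H^l)=\frac{(\eta+\psi_h)^l-\eta^l}{\psi_h},\qquad \eta=\frac{\kappa+D}{4}.$$
On the boundary,
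$$\rho=\tfrac12(\psi_h^2+\psi_{\bar h}^2)-\tfrac3{16}(\psi_h+\psi_{\bar h})^2=\psi_h^2+D\psi_h+\tfrac5{16}D^2,$$
which confirms the sign $b_h=D$. The extended ring of $\ol{M}_{0,0}(\PP^n,2)$ is
$$\QQ[\kappa,\rho,D,F]\Big/\Big(F^2+FD^2+\tfrac5{16}D^4-\rho D^2,\ V_{n+1}\Big).$$
\end{example}

\end{document}
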